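\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, mathtools}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfz}{\mathbf{0}}
\newcommand{\demph}[1]{\textsl{#1}}

\title[Critical points of Bloch varieties]{Critical points of Bloch varieties\\ by counting monomials}
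\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faust and Sottile bounded the number of complex critical points of the Bloch variety of a discrete periodic operator, gave a criterion for equality, and verified it for generic operators on dense $\ZZ^2$- and $\ZZ^3$-periodic graphs.
We give short, self-contained proofs of all three results.
The first two come from counting monomials, without compactifications, intersection theory, or the theorems of Kushnirenko and Bernstein.
The third comes from one application of Sard's theorem.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Gamma$ be a $\ZZ^d$-periodic graph with fundamental domain $W$.
The Floquet transform turns a discrete periodic operator on $\Gamma$ into a $|W|\times|W|$ matrix $L(z)$ of Laurent polynomials.
The zero set in $(\CC^\times)^d\times\CC$ of $D(z,\lambda)=\det(L(z)-\lambda I)$ is the \demph{Bloch variety}, and each edge of the spectrum is a critical value of the coordinate $\lambda$ on it.

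The spectral edges conjecture~\cite[Conj.\ 5.25]{Kuchment} predicts that the critical points above these edges are generically nondegenerate.
Tao and Yang~\cite{TY} recently proved this for Schr\"odinger operators on $\RR^d$.
For graphs, one approach is to count all complex critical points.
Do, Kuchment, and Sottile~\cite{DKS} did so for one diatomic graph, and Faust and Sottile~\cite{FS} then proved the three general theorems stated below.
Their work is surveyed in~\cite{SS}, refined for graphs that miss the bound in~\cite{FRS}, and applied in~\cite{RST}.
Our purpose is to prove these three theorems more simply.

Let $\mu$ be the number of isolated critical points of $\lambda$ on the Bloch variety, counted with multiplicity, and let $P$ be the Newton polytope of $D$.
Write $\calA(\Gamma)$ for the set of $a\in\ZZ^d$ such that an edge joins $W$ to $a{+}W$, and $\vol(\calA(\Gamma))$ for the volume of its convex hull.\medskip

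\noindent{\bf Theorem A.} \ {\it
Every discrete periodic operator on $\Gamma$ satisfies
\[
  \mu\ \leq\ (d{+}1)!\vol(P)\ \leq\ d!\,|W|^{d+1}\vol(\calA(\Gamma))\,.
\]
If both are equalities, then every critical point is isolated.}\medskip

A facet of $P$ lying in $\RR^d\times\{0\}$ is its \demph{base}, and all other proper faces are \demph{at infinity}.
A proper face is \demph{vertical} if the $\lambda$-axis is parallel to its affine span.
The Bloch variety is \demph{smooth at infinity} if, for each face $F$ at infinity, the terms of $D$ with exponents in $F$ define a smooth hypersurface in $(\CC^\times)^{d+1}$.
This is the precise form that smoothness along the toric boundary takes in~\cite[Sect.\ 3.2]{FS}.\medskip

\noindent{\bf Theorem B.} \ {\it
Suppose that $P$ has dimension $d{+}1$ and no vertical faces.
Then $\mu=(d{+}1)!\vol(P)$ if and only if the Bloch variety is smooth at infinity.}\medskip

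The graph $\Gamma$ is \demph{dense} if $W\cup(a{+}W)$ spans a complete subgraph for each $a\in\calA(\Gamma)$.\medskip

\noindent{\bf Theorem C.} \ {\it
Let $\Gamma$ be dense and $d\leq 3$.
For a generic operator on $\Gamma$, the polytope $P$ has no vertical faces, the Bloch variety is smooth at infinity, and
$\mu=d!\,|W|^{d+1}\vol(\calA(\Gamma))$.}\medskip

\noindent{\bf Example.}
Let $\Gamma$ be dense with $d=3$ and $|W|=2$, and let $\calA(\Gamma)$ consist of the origin and the six unit vectors.
Theorem C gives $3!\cdot 2^4\cdot\frac43=128$ critical points.
On one facet at infinity, the terms of $D$ are $\det(L_1z_1+L_2z_2+L_3z_3-\lambda I)$, where the $L_i$ are $2\times2$ matrices with independent entries.
This quadratic form is nondegenerate as soon as $L_1,L_2,L_3,I$ are linearly independent.
For $d=4$ there would be five $2\times 2$ matrices, and these are always dependent.\hfill$\diamond$\medskip

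In~\cite{FS}, Theorems A and B are proved on a projective toric variety.
Kushnirenko's theorem supplies its degree, and intersection theory accounts for positive-dimensional sets of solutions.
We use neither.
Instead we multiply $\mu$ fixed polynomials by all products of at most $k$ of the critical point equations.
The results are linearly independent, and their exponents lie within a bounded distance of $kP$.
This is Theorem A.
Theorem B follows by deciding whether they span asymptotically all polynomials with such exponents.

The longest argument in~\cite{FS} is that for Theorem C.
It specializes to cyclic bidiagonal matrices and treats five cases, using three incidence correspondences and Bertini's theorem.
We keep the full matrix and move it by a generic translation.
For $d\leq 3$ it then misses the matrices of corank at least two, which have codimension four, and is transverse to those of corank one.
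The single Lemma~\ref{L:det} replaces the case analysis.

Several ideas here are borrowed.
On the torus, the volume bound and the facial criterion for equality are due to Kushnirenko~\cite{Kou} and Bernstein~\cite{Bernstein}; see~\cite{Mondal} for extensions that allow coordinates to vanish.
We therefore claim no novelty for the statements of Theorems~\ref{Th:bound} and~\ref{Th:equality}.
The filtration by dilates of $P$ and the idea of Lemma~\ref{L:division} come from~\cite{Kou}.
Obtaining the volume from a Hilbert function is Khovanskii's method~\cite{Kh92}, and his elementary comparison of root counts with Hilbert functions~\cite{Kh11} is the closest precedent we know for our counts.
Lemma~\ref{L:faces} is the standard description of the points of a toric variety~\cite[Ch.\ 5]{GKZ}, which we reprove.
The Euler identity in Section~\ref{S:CPE}, the pyramid $Q$, and the independence of the edge weights on its faces are taken from~\cite{FS}.
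Transversality of a generic translate is classical~\cite{GP,Kleiman}, and codimension four is invoked in~\cite[Rem.\ 1.4]{FRS} as a reason to expect infinitely many critical points when $d\geq4$.

Section~\ref{S:one} fixes notation.
Sections~\ref{S:A}, \ref{S:B}, and~\ref{S:C} treat Theorems A, B, and C in turn.
Section~\ref{S:high}, which those proofs do not need, shows that the restriction $d\leq3$ is necessary.
No result of~\cite{FS} is assumed.\footnote{Our references are to the arXiv version of~\cite{FS}. The journal lists a correction to that article, which we have not seen.}

\section{Periodic operators and their critical points}\label{S:one}

\subsection{The Floquet matrix}
See~\cite[Ch.\ 4]{BK} for background.
Let $d\geq1$, and let $\Gamma$ be a connected simple graph on which $\ZZ^d$ acts freely, with finitely many orbits of vertices and of edges.
Let $W$ be a set of representatives for the vertex orbits, and put $m\vcentcolon=|W|$.
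The set $\calA(\Gamma)$ is centrally symmetric and spans $\RR^d$, so the origin is interior to its convex hull.

An operator is specified by $\ZZ^d$-invariant edge weights $e$ and a $\ZZ^d$-invariant potential $V$, which may be complex.
It sends a function $\phi$ on the vertices to
\[
  u\ \longmapsto\ V(u)\phi(u)+\sum_{v\sim u}e_{(u,v)}(\phi(u)-\phi(v))\,.
\]
Its Floquet matrix has the form
\begin{equation}\label{Eq:Floquet}
  L(z)\ =\ L_0+\sum_{0\neq a\in\calA(\Gamma)}L_az^a\,,\qquad (L_a)_{u,v}\ =\ -e_{(u,a+v)}\quad\mbox{for }a\neq0\,.
\end{equation}
Here $u,v\in W$, absent edges have weight zero, and $L_0$ does not depend on $z$.
A property is \demph{generic} if it holds on a nonempty Zariski open set of parameters.
Such a set contains almost all real parameters.

\subsection{Critical points}
Put $n\vcentcolon=d{+}1$, $x\vcentcolon=(z,\lambda)$, and $R\vcentcolon=\CC[z_1^{\pm},\dotsc,z_d^{\pm},\lambda]$.
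For $f=(f_1,\dotsc,f_n)\in R^n$, the number of isolated zeros of $f$, with multiplicity, is
\[
  \mu(f)\ \vcentcolon=\ \sum_p\dim_\CC\calO_p/(f)\,.
\]
The sum is over the finitely many isolated zeros $p\in(\CC^\times)^d\times\CC$, and $\calO_p$ is the localization of $R$ at $p$.
For $\psi\in R$, the \demph{critical points} of $\lambda$ on $\psi=0$ are the points of that hypersurface where $d\psi$ is a multiple of $d\lambda$.
They are the zeros of the \demph{critical point equations}
\begin{equation}\label{Eq:CPE}
  f\ =\ \Bigl(\psi\,,\ z_1\frac{\partial\psi}{\partial z_1}\,,\ \dotsc\,,\ z_d\frac{\partial\psi}{\partial z_d}\Bigr)\,.
\end{equation}
The number $\mu$ in the Introduction is $\mu(f)$ for $\psi=D$.
For a Laurent polynomial $g$, we call $\Var(g)$ \demph{smooth} if $g$ and its $n$ partial derivatives have no common zero in $(\CC^\times)^n$.

\subsection{Newton polytopes}
A polynomial is \demph{supported in} a set if its exponents lie in that set.
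The convex hull of the exponents of $\psi$ is its Newton polytope $\calN(\psi)$, and all the polynomials~\eqref{Eq:CPE} are supported in $\calN(\psi)$.
If $g$ is supported in a polytope with a face $F$, then $g|_F$ is the sum of the terms of $g$ with exponents in $F$.
Faces are always nonempty.

Identify $\RR^d$ with $\RR^d\times\{0\}\subset\RR^n$, and let $\bfe\vcentcolon=(0,\dotsc,0,1)$.
The entries of $M\vcentcolon=L(z)-\lambda I$ are supported in the pyramid $Q\vcentcolon=\conv(\calA(\Gamma)\cup\{\bfe\})$.
A sum of $m$ points of $Q$ lies in $mQ$, and it lies in a face $mG$ exactly when every summand lies in $G$.
Expanding $D=\det M$ therefore gives
\begin{equation}\label{Eq:pyramid}
  \calN(D)\ \subset\ mQ\qquad\mbox{and}\qquad D|_{mG}\ =\ \det(M|_G)\quad\mbox{for each face $G$ of $Q$}\,,
\end{equation}
where $M|_G$ is formed entry by entry.

\section{The bound on the number of critical points}\label{S:A}

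In this section and the next, $P\subset\RR^d\times\RR_{\geq0}$ is any lattice polytope and $f_1,\dotsc,f_n\in R$ are any polynomials supported in $P$.

\begin{Theorem}\label{Th:bound}
  We have $\mu(f)\leq n!\vol(P)$.
\end{Theorem}

The inequalities of Theorem A follow from this and~\eqref{Eq:pyramid}, as
\begin{equation}\label{Eq:volume}
  n!\vol(mQ)\ =\ d!\,m^{d+1}\vol(\calA(\Gamma))\,.
\end{equation}
We prove Theorem~\ref{Th:bound} after one lemma.

\subsection{A little commutative algebra}
For $\alpha\in\NN^n$, write $f^\alpha\vcentcolon=f_1^{\alpha_1}\dotsb f_n^{\alpha_n}$ and $|\alpha|\vcentcolon=\sum\alpha_i$.
At an isolated zero $p$, the $f_i$ are a system of parameters of the regular local ring $\calO_p$.
They are thus a regular sequence, and so a quasi-regular one~\cite[Thms.\ 17.8, 17.4, and 16.2]{Matsumura}.
This means that for $h_\alpha\in\calO_p$ and $r\geq0$,
\begin{equation}\label{Eq:quasiregular}
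  \sum_{|\alpha|=r}h_\alpha f^\alpha\in(f)^{r+1}\calO_p\quad\Longrightarrow\quad\mbox{every $h_\alpha$ lies in }(f)\calO_p\,.
\end{equation}

By the Chinese remainder theorem, the map $R\to\prod_p\calO_p/(f)$ is surjective, where $p$ runs over the isolated zeros.
Fix a vector space complement $H\subset R$ to its kernel, so that $\dim H=\mu(f)$.
If all zeros are isolated, then the kernel is $(f)$, and $R=H+(f)$.
Define
\[
  H_k\ \vcentcolon=\ \sum_{|\alpha|\leq k}f^\alpha H\,.
\]

\begin{Lemma}\label{L:independent}
  We have $\dim H_k=\mu(f)\binom{k+n}{n}$.
\end{Lemma}
\begin{proof}
  Suppose that $\sum h_\alpha f^\alpha=0$ with $h_\alpha\in H$ not all zero, and let $r$ be the least $|\alpha|$ with $h_\alpha\neq0$.
  Then $\sum_{|\alpha|=r}h_\alpha f^\alpha\in(f)^{r+1}$.
  By~\eqref{Eq:quasiregular}, each $h_\alpha$ with $|\alpha|=r$ vanishes in every $\calO_p/(f)$.
  It is then zero by the choice of $H$, a contradiction.
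\end{proof}

All of this holds verbatim if $\lambda$ is inverted in $R$ and zeros are taken in $(\CC^\times)^n$.

\subsection{Counting monomials}
For a nonempty finite set $\calB\subset\ZZ^n$, approximating volume by Riemann sums gives
\begin{equation}\label{Eq:lattice}
  \bigl|(kP+\calB)\cap\ZZ^n\bigr|\ =\ \vol(P)\,k^n+o(k^n)\qquad\mbox{as }k\to\infty\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th:bound}]
  Divide $f$ by $x^b$, where $b$ is a vertex of $P$ with least last coordinate.
  This does not decrease $\mu(f)$: either $x^b$ is a unit, or $f$ vanishes identically on $\lambda=0$ and has no isolated zero there.
  So we may assume that $\bfz\in P$.
  Let $\calB$ be a finite set that supports $H$.
  Then $H_k$ is supported in $kP+\calB$, and hence
  \[
    \mu(f)\binom{k+n}{n}\ \leq\ \vol(P)\,k^n+o(k^n)\,.
  \]
  Divide by $k^n$ and let $k\to\infty$.
\end{proof}

\section{Proof of Theorem B}\label{S:B}

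We decide when this count is asymptotically exact, and then specialize to the critical point equations.

\subsection{Facial systems}
The \demph{facial system} of a face $F$ of $P$ is $f_1|_F=\dotsb=f_n|_F=0$, and its solutions are taken in $(\CC^\times)^n$.
If $P$ has no base, then all its proper faces are at infinity.

\begin{Theorem}\label{Th:equality}
  Suppose that $\dim P=n$.
  Then $\mu(f)=n!\vol(P)$ if and only if no facial system at infinity has a solution.
  If this holds and $P$ meets $\RR^d\times\{0\}$, then all zeros of $f$ are isolated.
\end{Theorem}

The proof occupies this subsection and the next two.
We first arrange that
\begin{equation}\label{Eq:normal}
  R=\bigcup_{k\geq0}R_k\,,\quad\mbox{and the faces at infinity are those that miss }\bfz\,,
\end{equation}
where $R_k$ is the space of polynomials supported in $kP$.
This holds when $\bfz$ is in the relative interior of the base.
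In particular it is automatic when $P=\calN(D)$ has a base, because $L(z^{-1})=L(z)^T$ makes that base centrally symmetric.

In general, if $P$ has a base, let $q$ be a rational point in its relative interior.
If not, then some nonzero $w\in\ZZ^d$ has constant dot product with the exponents of all the $f_i(z,0)$.
Each zero $(z,0)$ of $f$ then lies on the curve of zeros $(s^{w_1}z_1,\dotsc,s^{w_d}z_d,0)$, $s\in\CC^\times$.
In that case we invert $\lambda$ in $R$, which does not change $\mu(f)$, and let $q$ be a rational interior point of $P$.
In both cases choose $N\geq1$ with $Nq\in\ZZ^n$, replace each invertible variable by its $N$th power, and divide by the unit $x^{Nq}$.
The substitution is an unramified covering, and it multiplies both $\mu(f)$ and $\vol(P)$ by its degree.
It affects neither the solvability of facial systems nor the finiteness of the zero set.

We may thus assume~\eqref{Eq:normal}.
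Then $1,f_1,\dotsc,f_n\in R_1$ and $R_kR_l\subset R_{k+l}$, while $\dim R_k=\vol(P)k^n+o(k^n)$.

\subsection{A solution at infinity makes the inequality strict}
Let $\xi$ solve the facial system of a face $F$ with $\bfz\notin F$.
The elements of $H_k$ will vanish to high order at $\xi$, leaving room for a large subspace whose elements do not.

Choose $w\in\ZZ^n$ and $\eta\in\ZZ$ with $w\cdot a\leq\eta$ on $P$ and equality exactly on $F$.
For $g=\sum c_ax^a\in R_k$, let $\ord_k(g)$ be the order of vanishing at $(s,x)=(0,\xi)$ of
\begin{equation}\label{Eq:homogenize}
  \sum c_a\,s^{k\eta-w\cdot a}x^a\ \in\ \CC[s,x_1^{\pm},\dotsc,x_n^{\pm}]\,.
\end{equation}
This order has three properties.
\begin{enumerate}
  \item[(a)] For $g\in R_k$ and $g'\in R_l$, we have $\ord_{k+l}(gg')=\ord_k(g)+\ord_l(g')$.
  \item[(b)] For $k=1$, the value of~\eqref{Eq:homogenize} at $(0,\xi)$ is $g|_F(\xi)$.
     So $\ord_1$ is positive on $1,f_1,\dotsc,f_n$, while $\ord_1(x^b)=0$ for a vertex $b$ of $F$.
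  \item[(c)] There is an integer $C\geq1$ with $\ord_l(g)<Cl$ for all $l\geq1$ and $0\neq g\in R_l$.
     Indeed, the exponents in~\eqref{Eq:homogenize} are then $O(l)$, so it is a monomial in $x$ times a nonzero ordinary polynomial of degree $O(l)$, and the degree bounds the order of vanishing.
\end{enumerate}

Fix $j$ with $H\subset R_j$, and let $k=Cl$.
Both $H_k$ and $x^{(k+j-l)b}R_l$ are subspaces of $R_{k+j}$.
Each $f^\alpha$ with $|\alpha|\leq k$ is a product of $k$ factors taken from $1,f_1,\dotsc,f_n$, so $\ord_{k+j}\geq k$ on the first subspace.
By (a)--(c), $\ord_{k+j}<k$ on the nonzero elements of the second.
They therefore meet only in $0$, and
\[
  \mu(f)\binom{k+n}{n}+\dim R_l\ \leq\ \dim R_{k+j}\,.
\]
Dividing by $k^n$ and letting $l\to\infty$ gives $\mu(f)\leq(1-C^{-n})\,n!\vol(P)<n!\vol(P)$.

\subsection{Without solutions at infinity the bound is attained}
Let $\calA\vcentcolon=P\cap\ZZ^n$ and $S_P\vcentcolon=\CC[tx^a\mid a\in\calA]$, where $t$ is a new variable.
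The first lemma holds for every lattice polytope $P$.

\begin{Lemma}\label{L:faces}
  Let $\chi\colon S_P\to\CC$ be a $\CC$-algebra homomorphism that is nonzero on some $tx^a$.
  There are a face $F$ of $P$, possibly $P$ itself, and $(\tau,\xi)\in\CC^\times\times(\CC^\times)^n$ such that $\chi(tg)=\tau\,g|_F(\xi)$ for all $g$ supported in $P$.
\end{Lemma}
\begin{proof}
  Let $\calB\vcentcolon=\{a\in\calA\mid\chi(tx^a)\neq0\}$, and let $F$ be the face whose relative interior contains the barycenter of $\calB$.
  Then $\calB\subset F$, and the barycenter is a convex combination of all points of $F\cap\calA$ with positive rational weights.
  So a power of $\prod_{a\in\calB}tx^a$ equals $\prod_{a\in F\cap\calA}(tx^a)^{r_a}$ with all $r_a>0$.
  Applying $\chi$ shows that $\calB=F\cap\calA$.
  Now $\chi$ defines a character of the group generated by the $tx^a$ for $a\in\calB$.
  As $\CC^\times$ is divisible, this extends to the group of all Laurent monomials in $t,x$, where it is evaluation at a point $(\tau,\xi)$.
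\end{proof}

For a subspace $U\subset R$, write $fU\vcentcolon=f_1U+\dotsb+f_nU$.

\begin{Lemma}\label{L:division}
  If no facial system at infinity has a solution, then there is a $k_0$ such that $R_k=R_{k-1}+fR_{k-1}$ for all $k>k_0$.
\end{Lemma}
\begin{proof}
  A homomorphism $S_P\to\CC$ that kills $t,tf_1,\dotsc,tf_n$ kills every $tx^a$.
  Otherwise Lemma~\ref{L:faces} would give a face that misses $\bfz$ and a solution of its facial system.
  By the Nullstellensatz, there is an $N\geq1$ such that every $(tx^a)^N$ lies in the ideal $(t,tf_1,\dotsc,tf_n)$ of $S_P$.
  Taking coefficients of $t^N$ gives
  \[
    x^{Na}\ \in\ R_{N-1}+fR_{N-1}\qquad\mbox{for all }a\in\calA\,.
  \]
  Let $k>k_0\vcentcolon=N|\calA|$.
  A lattice point of $kP$ has the form $b=\sum_{a\in\calA}k_aa$ with real $k_a\geq0$ of sum $k$.
  Some $k_a$ is at least $N$, and then $x^b\in x^{Na}R_{k-N}\subset R_{k-1}+fR_{k-1}$.
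  The reverse inclusion is clear.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Th:equality}]
  Suppose that no facial system at infinity has a solution.
  Iterating Lemma~\ref{L:division} gives $R_l\subset R_{k_0}+fR_l$ for all $l\geq k_0$.
  Thus $R/(f)$ is finite-dimensional, so $f$ has finitely many zeros and $R=H+(f)$.
  Choose $l\geq k_0$ so large that $R_{k_0}\subset H+fR_l$.
  Then
  \begin{equation}\label{Eq:step}
    R_l\ \subset\ H+fR_l\,.
  \end{equation}
  By Lemma~\ref{L:division}, $R_{l+k}=\sum_{|\alpha|\leq k}f^\alpha R_l$.
  Applying~\eqref{Eq:step} to the summands with $|\alpha|=0,1,\dotsc,k$ in turn yields
  \[
    R_{l+k}\ \subset\ H_k+\sum_{|\alpha|=k+1}f^\alpha R_l\,.
  \]
  As $l$ is fixed, the last sum has dimension $O(k^{n-1})$.
  Comparing dimensions as $k\to\infty$ gives $n!\vol(P)\leq\mu(f)$, and Theorem~\ref{Th:bound} gives equality.

  For the last assertion, it remains to consider zeros $(z,0)$ in the case where we inverted $\lambda$.
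  The original polytope then meets $\RR^d\times\{0\}$ in a face at infinity, and $(z,1)$ would solve its facial system.
  So there are no such zeros.
\end{proof}

\subsection{The critical point equations}\label{S:CPE}
Theorem B is the case $\psi=D$ of the following.

\begin{Corollary}\label{C:B}
  Let $\psi\in R$, and suppose that $\calN(\psi)$ has dimension $n$ and no vertical faces.
  The system~\eqref{Eq:CPE} satisfies $\mu(f)=n!\vol(\calN(\psi))$ if and only if $\Var(\psi|_F)$ is smooth for every face $F$ at infinity.
\end{Corollary}
\begin{proof}
  Put $g=\psi|_F$.
  The facial system of $F$ consists of $g$ and the $z_i\,\partial g/\partial z_i$.
  As $F$ is not vertical, some $w\in\RR^n$ with $w_n=1$ has constant dot product $\gamma$ with the points of $F$.
  Comparing terms gives the Euler identity
  \[
    \lambda\frac{\partial g}{\partial\lambda}\ =\ \gamma g-\sum_{i=1}^dw_i\,z_i\frac{\partial g}{\partial z_i}\,.
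  \]
  The solutions of the facial system are thus exactly the singular points of $\Var(g)$, and Theorem~\ref{Th:equality} applies.
\end{proof}

We can also finish Theorem A.
If both of its inequalities are equalities, then $\calN(D)=mQ$ by~\eqref{Eq:pyramid} and~\eqref{Eq:volume}, and all critical points are isolated by Theorem~\ref{Th:equality}.

\begin{Remark}
  More generally, Theorem~\ref{Th:equality} shows that all critical points are isolated when $\mu(f)=n!\vol(\calN(\psi))>0$ and $\lambda$ does not divide $\psi$.
  This is the last assertion of~\cite[Thm.\ 2.4]{FS}, where these two provisos are not stated.
  Both are needed.
  For $d=1$, the polynomial $(\lambda-1)$ attains the bound $0$ and $\lambda(\lambda-z-z^{-1})$ attains the bound $2$, and each has a curve of critical points.\hfill$\diamond$
\end{Remark}

\section{Dense periodic graphs}\label{S:C}

The pyramid $Q$ has no vertical faces.
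Indeed, its base is horizontal, and any other facet contains $\bfe$ but not $\bfz$, so it lies in a hyperplane $w\cdot a=1$ with $w_n=1$.
Theorem C therefore follows from Theorem B, equation~\eqref{Eq:volume}, and the next result.

\begin{Theorem}\label{Th:dense}
  Let $\Gamma$ be dense and $d\leq3$.
  For a generic operator on $\Gamma$, we have $\calN(D)=mQ$, and $\Var(D|_F)$ is smooth for each face $F$ of $mQ$ at infinity.
\end{Theorem}

We derive this from a lemma about matrices.

\subsection{Generic determinants}
Let $\Mat$ be the space of complex $m\times m$ matrices.
Those of corank $r$ form a submanifold $\Delta_r$ of codimension $r^2$, whose closure is the irreducible variety of matrices of corank at least $r$~\cite[Lects.\ 12 and 14]{Harris}.

\begin{Lemma}\label{L:det}
  Let $\calB\subset\ZZ^n$ be a finite set whose affine span has dimension at most three, and let $b\in\calB$.
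  For a generic tuple $(M_a)\in\Mat^\calB$, the hypersurface $\Var(\det\sum_{a\in\calB}M_ax^a)$ is smooth.
  The same holds for a generic tuple with $M_b=-I$.
\end{Lemma}
\begin{proof}
  Fix the $M_a$ for $a\neq b$.
  Dividing the matrix by $x^b$, which does not affect smoothness, puts it in the form $M_b+E(x)$ with $E(x)=\sum_{a\neq b}M_ax^{a-b}$.
  The differences $a-b$ generate a lattice of rank at most three.
  So $E$ is a function of at most three monomials, and its differential $dE_x$ has rank at most three.

  By Sard's theorem, almost every $M_b\in\Mat$ is a regular value of all the maps
  \[
    (\CC^\times)^n\times\Delta_r\ \longrightarrow\ \Mat\,,\qquad(x,K)\ \longmapsto\ K-E(x)\qquad(1\leq r\leq m)\,.
  \]
  Take such an $M_b$, and suppose that $K=M_b+E(x)$ has corank $r\geq1$.
  Regularity says that
  \[
    T_K\Delta_r+\operatorname{im}(dE_x)\ =\ \Mat\,.
  \]
  Hence $r^2\leq3$, and so $r=1$.
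  Some cofactor of $K$ is then nonzero, so the differential of $\det$ at $K$ is nonzero.
  It vanishes on $T_K\Delta_1$, and therefore not on $\operatorname{im}(dE_x)$.
  Thus $x$ is a smooth point of $\Var(\det(M_b+E))$.

  By Fubini's theorem, the set $\Sigma\subset\Mat^\calB$ of tuples with a singular hypersurface has measure zero.
  As the projection of a variety, it is constructible, so $\dim\Sigma<|\calB|m^2$.
  This is the first assertion.
  Let $\Sigma'\subset\Sigma$ be the subset where $M_b=-I$.
  Multiplying all $M_a$ on the left by one invertible matrix preserves $\Sigma$, and this embeds $GL_m\times\Sigma'$ in $\Sigma$.
  Hence $\dim\Sigma'<(|\calB|-1)m^2$, which is the second assertion.
\end{proof}

\subsection{Smoothness at infinity}

\begin{proof}[Proof of Theorem~\ref{Th:dense}]
  Let $G$ be a face of $Q$ at infinity, so that $\dim G\leq d\leq3$ and $\bfz\notin G$.
  By~\eqref{Eq:Floquet}, $M|_G$ is the sum of the $L_az^a$ for $a\in G\cap\calA(\Gamma)$, together with $-\lambda I$ if $\bfe\in G$.
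  As $\Gamma$ is dense, every entry of these $L_a$ is the negative of an edge weight.
  The weight in position $(u,v)$ of $L_a$ occurs in just one other entry of the nonconstant terms of $L(z)$, namely position $(v,u)$ of $L_{-a}$.
  Since $G$ is convex and misses $\bfz$, it does not contain both $a$ and $-a$.
  The linear map $(e,V)\mapsto(L_a\mid a\in G\cap\calA(\Gamma))$ is therefore surjective.

  Apply Lemma~\ref{L:det} to $\calB=G\cap(\calA(\Gamma)\cup\{\bfe\})$, using its second assertion with $b=\bfe$ when $\bfe\in G$.
  By~\eqref{Eq:pyramid}, $\Var(D|_{mG})$ is smooth for generic $(e,V)$.
  There are finitely many faces, so generically this holds for all of them.
  In particular $D|_{mG}\neq0$ for each vertex $G$, and so $\calN(D)=mQ$.
\end{proof}

\section{Higher dimensions}\label{S:high}

When $m=1$ only corank one occurs in Lemma~\ref{L:det}, so Theorem C holds for every $d$.
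Otherwise the restriction $d\leq3$ is necessary, in line with the expectation of~\cite[Rem.\ 1.4]{FRS}.

\begin{Proposition}
  If $d\geq4$ and $m\geq2$, then every operator on $\Gamma$ has $\mu<d!\,m^{d+1}\vol(\calA(\Gamma))$.
\end{Proposition}
\begin{proof}
  We may assume that $\calN(D)=mQ$.
  Let $G$ be a facet of $Q$ at infinity.
  The homomorphisms $\chi\colon S_G\to\CC$ form an irreducible affine variety of dimension $d{+}1\geq5$.
  Those for which the matrix $\chi(tM|_G)$ has corank at least two include the homomorphism $\chi_0$ that kills all generators.
  By the affine dimension theorem~\cite[Prop.\ I.7.1]{Hartshorne}, they form a subvariety of codimension at most four, and so they include some $\chi\neq\chi_0$.
  Lemma~\ref{L:faces} gives a face $G'$ of $G$ and a point $\xi$ at which $M|_{G'}$ has corank at least two.
  All cofactors vanish there, so $\Var(D|_{mG'})$ is singular at $\xi$.
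  Now apply Theorem B.
\end{proof}

\section{Conclusion}
The bound of Faust and Sottile and both directions of their criterion come from comparing one space, $H_k$, with the monomials in a dilate of the Newton polytope.
On a dense graph the criterion holds generically because a generic translate of a family of matrices with at most three parameters avoids corank two and is transverse to corank one.

\begin{thebibliography}{99}

\bibitem{BK}
G.~Berkolaiko and P.~Kuchment, \emph{Introduction to quantum graphs}, Math. Surveys Monogr., vol.~186, Amer. Math. Soc., 2013.

\bibitem{Bernstein}
D.~N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem{DKS}
N.~Do, P.~Kuchment, and F.~Sottile, \emph{Generic properties of dispersion relations for discrete periodic operators}, J. Math. Phys. \textbf{61} (2020), 103502.

\bibitem{FRS}
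M.~Faust, J.~Robinson, and F.~Sottile, \emph{The critical point degree of a periodic graph}, 2025, arXiv:2512.01226.

\bibitem{FS}
M.~Faust and F.~Sottile, \emph{Critical points of discrete periodic operators}, J. Spectr. Theory \textbf{14} (2024), no.~1, 1--35, arXiv:2206.13649.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{GP}
V.~Guillemin and A.~Pollack, \emph{Differential topology}, Prentice-Hall, 1974.

\bibitem{Harris}
J.~Harris, \emph{Algebraic geometry: a first course}, Grad. Texts in Math., vol.~133, Springer, 1992.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math., vol.~52, Springer, 1977.

\bibitem{Kh92}
A.~G. Khovanskii, \emph{Newton polyhedron, Hilbert polynomial, and sums of finite sets}, Funct. Anal. Appl. \textbf{26} (1992), no.~4, 276--281.

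\bibitem{Kh11}
A.~G. Khovanskii, \emph{Intersection theory and Hilbert function}, Funct. Anal. Appl. \textbf{45} (2011), no.~4, 305--315.

\bibitem{Kleiman}
S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{Kou}
A.~G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem{Kuchment}
P.~Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343--414.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math., vol.~8, Cambridge Univ. Press, 1986.

\bibitem{Mondal}
P.~Mondal, \emph{Intersection multiplicity, Milnor number and Bernstein's theorem}, 2016, arXiv:1607.04860.

\bibitem{RST}
M.~H. Regan, F.~Sottile, and S.~Telen, \emph{Bloch discriminants of discrete periodic operators}, 2026, arXiv:2611.33025.

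\bibitem{SS}
S.~P. Shipman and F.~Sottile, \emph{Algebraic aspects of periodic graph operators}, 2025, arXiv:2502.03659.

\bibitem{TY}
Z.~Tao and M.~Yang, \emph{Band edges of periodic Schr\"odinger operators are generically isolated and nondegenerate}, 2026, arXiv:2608.30189.

\end{thebibliography}

\end{document}
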